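\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\fra{\mathfrak{a}}
\newcommand\frn{\mathfrak{n}}
\newcommand{\CH}{\operatorname{CH}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\title[Exponents in all degrees]{Exponents of Weyl groups and torsion in the $\gamma$-filtration in all degrees}
\author{Claude}
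\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $\Phi$ be an irreducible crystallographic root system with weight lattice $\Lambda$ and Weyl group $W$, and let $X$ be the variety of Borel subgroups of the corresponding split simply connected group $G$. Baek, Neher and Zainoulline \cite{BNZ} compared the $W$-invariants of $\ZZ[\Lambda]$ with those of $S^*(\Lambda)$ by means of integers $\tau_i$, the exponents of the $W$-action. They identified $\tau_2$ with the Dynkin index $N$ of $G$, and their main theorem asserts that $\tau_2=\tau_3=\tau_4$. From this they derived, for $i=3,4$, a bound on the exponent $\theta_i$ of the torsion subgroup of $\gamma^i(X)/\gamma^{i+1}(X)$.

\smallbreak

We prove a sharp bound for both numbers, valid for every root system and in every degree $i\ge2$ (Theorem~\ref{main}):
$$
\tau_i\ \mid\ \theta_i\ \mid\ \lcm(N,2^r),\qquad r=\lfloor\log_2 i\rfloor .
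$$
The factor $2^r$ is needed in every degree. For the types $B_\ell$ and $D_{\ell+1}$ we show that
$$
\tau_i=2^r\quad\Longleftrightarrow\quad \ell\ge 2^r+r,
$$
and we compute the whole torsion subgroup when $\ell\ge i+r$ (Theorem~\ref{spin}). So the exponents are unbounded. In particular the theorem of \cite{BNZ} needs a correction: $\tau_4=4\ne\tau_2$ in large rank (Example~\ref{four}). For $E_8$ we show that $\theta_i$ attains the bound for all $i\le15$, and that it always divides $240$ (Theorem~\ref{e8}). We do not find the exact value of $\tau_i$ when $\ell<2^r+r$, and we do not decide whether $\tau_i$, unlike $\theta_i$, always divides $60$ for $E_8$.

\smallbreak

For the types $B$ and $D$, the relation $\tau_i\mid2$ was asserted in higher degrees in \cite{Ba12} and \cite{BZZ}. The erratum to \cite{BZZ} restricts it to a smaller ideal of invariants and proves $\theta_i\mid (i-1)!\,2^{i+1}$; see also \cite{Zh}. Our bound for these types is at most $i$. The integral invariants responsible for the growth were found by Benson and Wood \cite{BW}. Karpenko \cite{Ka} and Baek \cite{Ba26} determined which of their generators come from $\CH(BG)$. Yagita \cite{Ya} computed the graded ring of the $\gamma$-filtration for small spin groups and for most exceptional groups and primes, including work on $E_8$ at $3$. Our contribution for exceptional groups concerns $E_8$ at $2$, where Totaro's torsion index \cite{To2} gives only the bound $2^6$.

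\smallbreak

Section 1 fixes the definitions and settles the cases in which the torsion index suffices. Sections 2 and 3 treat the types $B$ and $D$ using divided powers. In Section 4 we replace $K_0(X)$ for $E_8$ by a small ring built from Weierstrass equations, and in Section 5 we compute in that ring. Section 6 collects the results and applies them to Chow groups of twisted flag varieties.

\section{Filtrations and exponents}

Let $I_m$ be the augmentation ideal of $\ZZ[\Lambda]$. We identify $\bigoplus I_m^i/I_m^{i+1}$ with $S=S^*(\Lambda)$ by $e^\la-1\mapsto\la$. Let $I_m^W\subset\ZZ[\Lambda]$ and $I_a^W\subset S$ be the ideals generated by the invariants of augmentation zero. The ring $K_0(X)=\ZZ[\Lambda]/I_m^W$ is free of rank $|W|$, and $\gamma^i=\gamma^i(X)$ is the image of $I_m^i$ (see \cite[\S6]{BNZ}). Thus
$$
A:=\bigoplus_i\gamma^i/\gamma^{i+1}=S/J,
$$
where $J$ is the ideal of leading forms of elements of $I_m^W$.

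Let $F^i\subset K_0(X)$ be the span of the structure sheaves of the Schubert varieties of codimension $\ge i$. Then $F^i=K_0(X)\cap\QQ\gamma^i$, so the torsion subgroup of $A^i$ is $(\gamma^i\cap F^{i+1})/\gamma^{i+1}$. It contains the image of $I_a^W\cap S^i$, because $A_\QQ=\CH(X)_\QQ=(S/I_a^W)_\QQ$.

\begin{dfn}
We write $\theta_i$ for the exponent of the torsion subgroup of $A^i$, and $\tau_i$ for the exponent of the image of $I_a^W\cap S^i$ in $A^i$.
\end{dfn}

\begin{rem}
This is the definition of $\tau_i$ given in \cite[\S2]{MZZ}, and it is the one used for the torsion estimates in \cite[\S6]{BNZ}. Read literally, \cite[Def.~2.1]{BNZ} replaces $J^i$ by the larger group $\phi^{(i)}(I_m^W)$. Here $\phi^{(i)}$ is the degree $i$ component of the ring homomorphism $\phi\colon e^{\om_j}\mapsto(1-\om_j)^{-1}$, the $\om_j$ being the fundamental weights. We call the resulting number $\tau_i^\circ$. Then $\tau_i^\circ\mid\tau_i\mid\theta_i$, and all three equal $N$ for $i=2$ by \cite[\S4]{BNZ}.
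\end{rem}

The Demazure operators $\xi\mapsto(\xi-e^{-\alpha}s_\alpha\xi)/(1-e^{-\alpha})$ are $\ZZ[\Lambda]^W$-linear and send $I_m^i$ into $I_m^{i-1}$. They induce the divided differences $\partial_\alpha$ on $S$ and on $A$. The next lemma is a standard use of them. The torsion index $t(G)$ is the least $m>0$ with $m[pt]\in\gamma^{\dim X}$.

\begin{lem}\label{dem}
(i) If $m[pt]\in\gamma^{\dim X-j}$, then $mF^i\subseteq\gamma^{i-j}$ for all $i$. In particular $\theta_i\mid t(G)$.

(ii) Suppose that the Dynkin diagram contains $A_k$, and that $0\ne q\in A$ is killed by all $\partial_\alpha$. Then $qS^j\neq0$ for $0\le j\le k(k+1)/2$.
\end{lem}

\begin{proof}
(i) The class of a Schubert variety of dimension $k$ is obtained from $[pt]$ by applying $k$ Demazure operators \cite{De74}.

(ii) Choose $x_1,\dots,x_{k+1}\in\Lambda$ permuted by $W(A_k)$, with the simple roots of $A_k$ as consecutive differences. A product of $k(k+1)/2$ divided differences sends $x_1^kx_2^{k-1}\cdots x_k$ to $1$. So a product of $j$ of them sends some $h\in S^j$ to $1$. It sends $qh$ to $q$.
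\end{proof}

We use the following values (see \cite{Dy} for $N$, and \cite{To1,To2} for $t(G)$):
$$
\begin{array}{c|ccccc}
 & A_n,\,C_n & B_3,B_4,B_5,\ D_4,D_5,D_6,\ G_2 & F_4,\,E_6 & E_7 & E_8\\ \hline
N & 1&2&6&12&60\\
t(G)&1&2&6&12&2880
\end{array}
$$
For $B_\ell$ and $D_{\ell+1}$ with $\ell\ge3$ one has $N=2$, and $t(G)\mid2^{\ell-2}$ by \cite[Thm.~0.1]{To1}.

\section{Divided powers}

In this section and the next, $\Phi$ has type $B_n$ with $\ell=n$, or type $D_n$ with $\ell=n-1$, and $\ell\ge3$. By Lemma~\ref{dem} all torsion is $2$-primary, so we use coefficients in $\ZZ_{(2)}$. We write $\nu$ for the $2$-adic valuation.

Let $\tilde\Lambda$ be the lattice with basis $x_1,\dots,x_n,z$. Let $c_j$ and $p_j$ be the elementary symmetric functions in the $x_k$ and in the $x_k^2$, and put $y=c_1-2z$. Then $\Lambda=\tilde\Lambda/\ZZ y$. Define
$$
L=\ZZ_{(2)}[x_1,\dots,x_n]/(p_1,\dots,p_n),\qquad \cD=L[z],
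$$
where $p_n$ is replaced by $c_n$ in type $D_n$. The ring $L$ is a free module over $L'=\ZZ_{(2)}[c_1,\dots,c_\ell]/(p_1,\dots,p_\ell)$. Since $p_j\equiv c_j^2\bmod2$, the rings $L'$, $L$ and $\cD$ are torsion free. The element $y$ is not a zero divisor, and $\cD_\QQ/(y)=\CH(X)_\QQ$. We put $y^{[k]}=y^k/k!$, and define $c_1^{[k]}$ likewise.

The invariants $q_j$ below are a Witt vector version of those in \cite{BW} and \cite{KM}. Divisibility of the powers of $c_1$ is also central to \cite{To1}.

\begin{lem}\label{pd}
(i) The elements $y^{[k]}$ and $c_1^{[k]}$ lie in $\cD$ and are congruent modulo $2$.

(ii) For $j\ge1$ there is $q_j\in S^W$ whose image in $\cD/y\cD$ is a unit times $y^{[2^j]}$.

(iii) If $2^{k-1}\le\ell$, then $\cD/2$ is a graded free module over the algebra $\FF_2[v_0,\dots,v_{k-1}]/(v_0^2,\dots,v_{k-1}^2)$, where $v_j$ acts as $y^{[2^j]}$.
\end{lem}

\begin{proof}
Let $\varphi$ be the endomorphism of $\ZZ[x_1,\dots,x_n,z]$ which squares the variables. Put $g_0=y$ and $g_k=\sum_jx_j^{2^k}$ for $k\ge1$. Then $g_k\equiv\varphi(g_{k-1})\bmod 2^k$. By Dwork's lemma \cite[Ch.~VII]{La}, these congruences imply that the polynomials $q_j$ defined by
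$$
g_k=\sum_{j=0}^k2^jq_j^{2^{k-j}}\qquad(k\ge0)
$$
have integer coefficients. They are rational polynomials in the $g_k$, so their images in $S$ are invariant.

In $\cD$ we have $g_k=0$ for $k\ge1$, so $q_j=a_jy^{2^j}$ with $a_j\in\QQ$. Suppose that $\nu(a_j)=1-2^j$ for $j<k$. The coefficient of the $j$th term of the sum then has valuation $j+2^{k-j}-2^k$, which is minimal only at $j=k-1$. Hence $\nu(a_k)=1-2^k=-\nu((2^k)!)$. This proves (ii).

Up to a unit, $y^{[k]}$ is the product of the $y^{[2^j]}$ over the binary digits of $k$, so it lies in $\cD$. Setting $z=0$ gives $c_1^{[k]}\in L$. The congruence in (i) holds because $\nu(2^j/j!)\ge1$ for $j\ge1$.

By Newton's identities, $q_j|_{z=0}$ is $\pm c_{2^j}$ plus a polynomial in the lower $c$'s. So for $2^j\le\ell$ it may replace $c_{2^j}$ as a generator of $L'/2=\FF_2[c_1,\dots,c_\ell]/(c_1^2,\dots,c_\ell^2)$. This proves (iii).
\end{proof}

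\begin{lem}\label{divide}
Let $f\in\cD^i$ be of the form $yg$ with $g\in\cD_\QQ$, and let $r=\lfloor\log_2i\rfloor$. Then $2^{r+1}g\in\cD$. If $f\in L+2\cD$, then $2^rg\in\cD$.
\end{lem}

\begin{proof}
Write $f=\sum f_jz^j$ with $f_j\in L$. It vanishes at $z=c_1/2$, so
$$
g=\sum_{j\ge1}f_j\,\frac{z^j-(c_1/2)^j}{c_1-2z}
=-\sum_{j\ge1}\sum_{k<j}\frac{k!}{2^{k+1}}\,f_j\,c_1^{[k]}z^{j-1-k}.
$$
Here $k-\nu(k!)$ is the sum of the binary digits of $k$. It is at most $r$, since $k\le2^{r+1}-2$.
\end{proof}

\section{Exponents of types $B$ and $D$}

Put $\hat\cD=\prod_j\cD^j_\QQ$ and map $\ZZ_{(2)}[\tilde\Lambda]$ to $\hat\cD$ by $e^\la\mapsto\exp(\la)$. Let $M$ be the image, and let $M^j$ be the image of the $j$th power of the augmentation ideal. Put
$$
\eta=e^y-1,\qquad\delta=2^\ell(e^{y/2}-1).
$$

\begin{lem}\label{chern}
(i) $M\cap\hat\cD^{\ge j}=M^j$ and $M^j/M^{j+1}=\cD^j$.

(ii) The degree $k$ component of an element of $M^j$ lies in $2^{j-k}\cD$. If $h\in\hat\cD$ has components $h_k\in2^{m-k}\cD$ for all $k\le m$, then $h\in M+\hat\cD^{>m}$.

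(iii) $K_0(X)=M/(\eta,\delta)$, and $\gamma^j$ is the image of $M^j$.
\end{lem}

\begin{proof}
(i) Let $\pi_j$ be the elementary symmetric functions in the $e^{x_k}+e^{-x_k}-2$. They map to zero in $\hat\cD$, as does $\prod(e^{x_k}-1)$ in type $D_n$. The leading forms of these elements are the relations defining $\cD$. So if the leading form of an element of $\ZZ_{(2)}[\tilde\Lambda]$ vanishes in $\cD$, we can raise its filtration without changing its image in $M$.

(ii) The first claim follows from $\nu(k!)\le k-1$ for $k\ge1$. For the second, remove the components of $h$ one at a time by subtracting elements of $2^{m-k}M^k$, $k=0,\dots,m$. By the first claim each step preserves the hypothesis.

(iii) The Chern character of $X$ is injective, so $K_0(X)$ is a quotient of $M$. The ring $\ZZ[\Lambda]^W$ is generated by the $\pi_j$ and the spin character $e^{-z}\prod(e^{x_k}+1)$, respectively the half-spin characters $\frac12e^{-z}\big(\prod(e^{x_k}+1)\pm\prod(e^{x_k}-1)\big)$. Since $\prod\cosh(x_k/2)=1$ in $\hat\cD$, each of these characters maps to $2^\ell e^{y/2}$.
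\end{proof}

We obtain a surjection $\cD/y\cD\to A$ whose kernel is torsion.

\begin{prop}\label{threshold}
(i) This map is bijective in degree $i$ if $\ell\ge i+\lfloor\log_2i\rfloor$.

(ii) If $\ell<2^k+k$, it kills $\frac12\,y\cdot y^{[2^k-1]}=2^{k-1}y^{[2^k]}$.
\end{prop}

\begin{proof}
For $m\ge\ell$ let $h=2^m/(e^{y/2}+1)$, so that $\eta h=2^{m-\ell}\delta$. In terms of Bernoulli numbers,
$$
h=\sum_{j\ge1}\kappa_j\,y^{[j-1]},\qquad \kappa_j=-2^{m-j+1}(2^j-1)\,\mathsf B_j/j .
$$
By the von Staudt--Clausen theorem $\nu(\kappa_j)\ge m-j-\nu(j)$, with equality for even $j$.

(i) Take $m=\ell$. Then $\nu(\kappa_j)\ge i-j$ for $j\le i$. Lemma~\ref{chern} gives $h\in M+\hat\cD^{\ge i}$, and so $\delta\in\eta M+M^{i+1}$. Thus an element of $(\eta,\delta)\cap M^i$ is congruent modulo $M^{i+1}$ to $\eta\mu$ with $\mu\in M$. As $y$ is not a zero divisor, $\mu\in M^{i-1}$. Hence the degree $i$ component lies in $y\cD$.

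(ii) Take $i=2^k$ and $m=i+k-1$. Then $\nu(\kappa_j)\ge i-j$ for $j<i$, while $\nu(\kappa_i)=-1$. So $h\equiv\frac12y^{[i-1]}+\mu$ modulo $\hat\cD^{\ge i}$ for some $\mu\in M$. The element $2^{m-\ell}\delta-\eta\mu$ of $(\eta,\delta)$ lies in $M^i$, and its degree $i$ component is $\frac12y\cdot y^{[i-1]}$.
\end{proof}

\begin{lem}\label{save}
Let $f=yg\in\cD^i$ with $2^sg\in\cD$ and $s\ge1$. If $i<2^s$ or $\ell<2^s+s$, then $2^{s-1}f=0$ in $A$.
\end{lem}

\begin{proof}
Put $k=\min(s,\lfloor\log_2\ell\rfloor+1)$. For $j<k$ we have
$$
y^{[2^j]}\cdot2^sg=2^{s-j}y^{[2^j-1]}f\in2\cD .
$$
By Lemma~\ref{pd}(iii) it follows that $2^sg=y^{[2^k-1]}g_1+2g_2$ with homogeneous $g_1,g_2\in\cD$. Hence
$$
2^{s-1}f=\tfrac12\,y\cdot y^{[2^k-1]}g_1+yg_2 .
$$
If $k=s$ and $i<2^s$, then $g_1$ has negative degree and vanishes. In all other cases $\ell<2^k+k$, and Proposition~\ref{threshold}(ii) applies.
\end{proof}

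\begin{thm}\label{spin}
Let $\Phi$ have type $B_\ell$ or $D_{\ell+1}$ with $\ell\ge3$. Let $i\ge2$ and $r=\lfloor\log_2i\rfloor$.

(i) $\theta_i$ divides $2^r$.

(ii) $\tau_i=2^r$ if and only if $\ell\ge2^r+r$.

(iii) If $\ell\ge i+r$, the torsion subgroup of $\gamma^i/\gamma^{i+1}$ is isomorphic to
$$
\bigoplus_{k=1}^i\CH^{i-k}(X)/2^{\nu(k)} .
$$

(iv) If $\ell\ge2i-1$, then also $\tau_i^\circ=2^r$.
\end{thm}

\begin{proof}
(i) A torsion class is represented by some $f\in\cD^i\cap y\cD_\QQ$. Apply Lemmas~\ref{divide} and~\ref{save} with $s=r+1$.

\smallbreak

(ii) Let $\ell\ge2^r+r$. We have $y^{[2^r]}=y\cdot2^{-r}y^{[2^r-1]}$, and $y^{[2^r-1]}\notin2\cD$ by Lemma~\ref{pd}(iii). So $q_r$ has order $2^r$ in $\cD/y\cD$, and also in $A$ by Proposition~\ref{threshold}(i). Since $i-2^r\le n-1$, Lemma~\ref{dem}(ii) applied to $2^{r-1}q_r$ gives $\tau_i=2^r$.

Now let $\ell<2^r+r$. We must show that $2^{r-1}$ kills the class of every homogeneous $f\in S^W$ with $0<\deg f\le i$. If $\deg f<2^r$ this follows from (i). If $r\ge\ell-1$ it follows from $t(G)\mid2^{\ell-2}$. So assume $2^r\le\deg f<2^{r+1}\le2^{\ell-1}$.

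The ring $S/2$ is the polynomial ring in $z$ over the domain $\FF_2[x_1,\dots,x_n]/(c_1)$. The sign changes in $W$ fix this domain and translate $z$ by at least $2^{\ell-1}$ distinct elements of it. Hence $f\bmod2$ does not depend on $z$, and $f$ is represented by an element of $L+2\cD$. Apply Lemmas~\ref{divide} and~\ref{save} with $s=r$.

\smallbreak

(iii) Lift a homogeneous basis from Lemma~\ref{pd}(iii) with $k=r+1$, and let $V$ be its span. Then $\cD^j=\bigoplus_ky^{[k]}V^{j-k}$ for $j\le i$, and $\rk V^j=\rk\cD^j-\rk\cD^{j-1}=\rk\CH^j(X)$. Now use $y\cdot y^{[k-1]}=ky^{[k]}$ and Proposition~\ref{threshold}(i).

\smallbreak

(iv) Setting $x_n=0$ sends the fundamental weights, the ideal $I_m^W$ and the invariant $q_r$ of $D_n$ into those of $B_{n-1}$. So it is enough to treat $B_n$, using a multiple of $q_r$.

Let $E=\ZZ_{(2)}[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, and map $S$ to $E/c_1E$ by $z\mapsto0$. The map $c_1\colon E^{j-1}\to E^j$ is the inclusion matrix of $(j-1)$-subsets in $j$-subsets. For $n\ge2j-1$ it has a diagonal form with entries in $\{1,\dots,j\}$ by Wilson's theorem \cite{Wi}. Hence for $j\le i$ it is injective, and $2^r$ kills the torsion of its cokernel.

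In $E/c_1E$ we have $\phi(e^{x_k})=1+\xi_k$, where $\xi_k=x_k/(1-\om_k)$ has square zero. So all $\phi(\pi_j)$ vanish. The spin character maps to $\prod(2+\xi_k)$, and its square maps to $4^n$. Its component of degree $j>0$ is therefore torsion and divisible by $2^{n-j}$. It vanishes for $j\le i$, because $n-i\ge r$. Thus $\phi^{(i)}(I_m^W)$ maps to zero.

On the other hand $q_rx_1\cdots x_{i-2^r}$ maps to a unit times
$$
c_1\cdot 2^{-r}c_{2^r-1}x_1\cdots x_{i-2^r}.
$$
This has order $2^r$ in $E/c_1E$, by the injectivity of $c_1$.
\end{proof}

\begin{ex}\label{four}
The invariant $q_2=\frac14\sum x_k^4-\frac18(\sum x_k^2)^2$ lies in $S$. It is not among the generators considered in \cite[\S5]{BNZ}. We find $\tau_4=4$ exactly when $\ell\ge6$, and $\tau_4^\circ=4$ for $\ell\ge7$, whereas $\tau_2=2$.
\end{ex}

\section{A model for the $E_8$ case}

In this section and the next, $\Phi=E_8$ and coefficients lie in $\ZZ_{(p)}$ with $p=2$ or $3$. The letters used in Sections 2 and 3 are now free. We use the classical family of del Pezzo surfaces of degree one attached to $E_8$ (see \cite{Sem}, and \cite{KS} for its multiplicative form). Shepherd-Barron \cite{SB} described the integral cohomology of $X$ through deformations of the $E_8$ singularity. Proposition~\ref{model} is a counterpart for the $\gamma$-filtration.

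Give $t,x,y$ the weights $6,10,15$. There are fifteen monomials of weight less than $30$, and their weights are distinct. Let $\mu_j$ be the one of weight $30-j$. Consider the polynomials
\begin{equation}\label{weier}
P=P_0+\sum_ju_j\mu_j,\qquad P_0=y^2+txy-x^3-t^5 .
\end{equation}
They are permuted by the group $U$ of substitutions
$$
\sigma\colon\quad t\mapsto t+d,\quad x\mapsto x+bt+f,\quad y\mapsto y+at^2+cx+et+g .
$$
We give $u_j$ weight $j$, and $a,b,c,d,e,f,g$ the weights $3,4,5,6,9,10,15$. Put $a'=a+b$, $c'=c+d$, $e'=e+f+bd$ and $g'=g+df$. The coefficients of $\sigma^*P_0$ are
\begin{equation}\label{orbit}
\begin{gathered}
u_2=a,\quad u_3=a+a',\quad u_5=c+c',\quad u_9=e+e',\quad u_{15}=g+g',\\
u_4=c-3b,\quad u_6=aa'-5d,\quad u_{10}=cc'-3f,\\
u_8=e+ac'+a'c-3b^2,\quad u_{12}=ae'+a'e-b^3-10d^2,\\
u_{14}=g+ce'+c'e-6bf,\quad u_{18}=ee'+ag'+a'g-3b^2f-10d^3,\\
u_{20}=cg'+c'g-3f^2,\quad u_{24}=eg'+e'g-3bf^2-5d^4,\\
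u_{30}=gg'-f^3-d^5.
\end{gathered}
\end{equation}
Each $u_j$ is the sum of a part $\bar u_j$ of weight $j$ and a part of weight $j+1$, which comes from the term $txy$.

For every $P$ there is a unique $\sigma$ such that the coefficients $u_2,u_3,u_4,u_5,u_8,u_9,u_{14}$ of $\sigma^*P$ vanish. Indeed, these conditions determine $a,b,\dots,g$ in turn, without division. The other eight coefficients of $\sigma^*P$ form a tuple $\rho(P)$ of $U$-invariant polynomials in the $u_j$. They cut out the orbit of $P_0$, so \eqref{orbit} gives an isomorphism $\ZZ[u]/(\rho)\simeq\ZZ[a,\dots,g]$.

Let $R$ be the localization of $\ZZ[\Lambda]$ at the ideal $(p,I_m)$.

\begin{lem}\label{family}
There is a polynomial $P_\Lambda$ of the form \eqref{weier}, with $u_j\in I_m^jR$, which has the following properties.

(i) $\rho(P_\Lambda)$ is $W$-invariant.

(ii) Let $\bar P_\Lambda$ be obtained by omitting $txy$ and replacing each $u_j$ by its class in $S^j$. If $\chi\in\Hom(\Lambda,\overline\FF_p)$ and $\bar P_\Lambda(\chi)$ is $U$-equivalent to $y^2-x^3-t^5$, then $\chi=0$.
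\end{lem}

\begin{proof}
Let $\tilde R=\bigoplus_{j\in\ZZ}I_m^jR\,\beta^{-j}$ be the Rees ring, with $\deg\beta=-1$. It specializes to $R$ at $\beta=1$ and to $S$ at $\beta=0$. It has a unique maximal homogeneous ideal, so finitely generated graded projective $\tilde R$-modules are free. All constructions below are compatible with the grading.

Let $C$ be the curve $y^2+\beta txy=x^3$ in $\PP(1,2,3)$ over $\tilde R$, with origin $o$ at $t=0$. Its smooth locus has the coordinate $z=-tx/y$ and the group law $z+z'-\beta zz'$. Hence $\la\mapsto(1-e^{-\la})/\beta$ is a homomorphism $\chi\colon\Lambda\to\operatorname{Pic}^0C$. In the lattice $\ZZ^{1,8}$ with standard basis $h,\varepsilon_1,\dots,\varepsilon_8$ put $\kappa=3h-\sum\varepsilon_k$. Identify $\Lambda$ with $\kappa^\perp$, and extend $\chi$ to $\ZZ^{1,8}=\Lambda\oplus\ZZ\kappa$ by $\chi(\kappa)=[o]$.

Embed $C$ in $\PP^2$ by $\chi(h)$, and blow up the sections $\chi(\varepsilon_1),\dots,\chi(\varepsilon_8)$ of the successive strict transforms of $C$. This gives a smooth family $Y$ of weak del Pezzo surfaces of degree one. The curve $C$ is anticanonical, with normal bundle $\cO_C(o)$, and $\chi$ is the restriction of divisor classes to $C$. The sequences
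$$
0\to\cO_Y((m-1)C)\to\cO_Y(mC)\to\cO_C(mo)\to0
$$
show that $\cO_Y(mC)$ has no higher cohomology on the fibres for $m\ge0$. So the ring $\bigoplus_m H^0(Y,mC)$ commutes with base change, and modulo the section $w$ defining $C$ it is the coordinate ring of $C$. Lift $t,x,y$ homogeneously. The anticanonical model then has an equation $y^2+\beta txy-x^3+w(\cdots)=0$ of degree $6$ in $\PP(1,1,2,3)$.

In each fibre this model contracts only curves disjoint from $C$. So it is smooth at the singular point of $C$, and the coefficient of $t^5w$ is a unit, necessarily of degree $0$. Rescale $w$ to make it $-1$, and set $w=1$. The coefficient of $\mu_j$ now has degree $j$. Setting $\beta=1$ defines $P_\Lambda$, and setting $\beta=0$ gives $\bar P_\Lambda$.

(i) On the geometric generic fibre $\chi$ is injective, so this fibre is a del Pezzo surface. Every $W$-translate of the basis $h,\varepsilon_k$ therefore comes from a blowing down to $\PP^2$ \cite{Sem}. Thus the surfaces built from the $W$-translates of $\chi$ are isomorphic, by maps which are the identity on $C$. After scaling, such a map fixes $t,x,y$ modulo $w$. It then fixes $w$, by the normalization of the term $t^5w$. So it is an element of $U$.

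(ii) The hypothesis says that $Y_\chi$ and $Y_0$ are minimal resolutions of the same surface. The surface $Y_0$ contains an $E_8$ configuration of $(-2)$-curves, with classes $\varepsilon_k-\varepsilon_{k+1}$ and $h-\varepsilon_1-\varepsilon_2-\varepsilon_3$. Hence $Y_\chi$ contains one too. Its curves are disjoint from $C$, and their classes span $\Lambda$ by unimodularity. So $\chi=0$.
\end{proof}

Let $\Sigma=\{4,6,10,18,20,24,30\}$ if $p=2$, and $\Sigma=\{3,5,6,9,12,15,30\}$ if $p=3$. Define
$$
\cO=\ZZ_{(p)}[[a,\dots,g]]/(u_j:j\in\Sigma)=\ZZ_{(p)}[[u_j:j\notin\Sigma]]/(\rho).
$$
Let $F^i$ be the ideal of $\cO$ generated by the monomials of weight $\ge i$ in $a,\dots,g$. Let $\Gamma^i\subseteq F^i$ be the ideal generated by the monomials of weight $\ge i$ in the $u_j$. By \eqref{orbit}, the quotient of $\FF_p[a,\dots,g]$ by the $\bar u_j$, $j\in\Sigma$, is
$$
H=\FF_2[a,c,e,g]/(a^8,c^4,e^2,g^2),\quad\text{respectively}\quad H=\FF_3[b,f]/(b^3,f^3).
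$$
So these $\bar u_j$ form a regular sequence modulo $p$. Therefore
$$
\gr_F\cO=\ZZ_{(p)}[a,\dots,g]/(\bar u_j:j\in\Sigma)
$$
is free of finite rank, and so is $\cO$. The fifteen $\bar u_j$ generate $\QQ[a,\dots,g]$, whence $F^i=\cO\cap\QQ\Gamma^i$.

\begin{prop}\label{model}
(i) An integer kills the torsion of $A_{(p)}$ in all degrees $\le i$ if and only if it kills the torsion of $\gr_\Gamma\cO$ in all degrees $\le i$.

(ii) Let $F^k$ be the last nonzero term of the filtration of $\cO$. If $mF^k\subseteq\Gamma^{k-j}$, then $mF^i\subseteq\Gamma^{i-j}$ for all $i$.
\end{prop}

\begin{proof}
Let $\hat R$ be the $I_m$-adic completion of $R$, and filter $T=\hat R[[a,\dots,g]]$ so that $\gr T=S[a,\dots,g]$. Let $v_j\in T$ be the coefficients of $\sigma^*P_\Lambda$. Their classes $\bar v_j\in\gr^jT$ are the coefficients of $\sigma^*\bar P_\Lambda$.

The polynomial ring $\gr T/p$ has two homogeneous systems of parameters. One consists of the fifteen $\bar v_j$, by Lemma~\ref{family}(ii) and the finiteness of $H$. The other consists of a basis of $\Lambda$ and the $\bar v_j$ with $j\in\Sigma$. So $\gr T$ is graded free over the polynomial ring on either system. The ranks are $2\cdot8\cdot12\cdot14\cdot18\cdot20\cdot24\cdot30=|W|$ and $\rk\cO$. Lifting bases, we see that $T'=T/(v_j:j\in\Sigma)$ is filtered free of rank $|W|$ over $\ZZ_{(p)}[[v_j:j\notin\Sigma]]$, and filtered free of rank $\rk\cO$ over $\hat R$.

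The tuple $\rho=\rho(\sigma^*P_\Lambda)=\rho(P_\Lambda)$ lies in both subrings. Hence $T'/(\rho)$ is filtered free over $\cO$ and over $\hat R/(\rho)$, with the same two ranks. It follows that $\hat R/(\rho)$ is a free $\ZZ_{(p)}$-module of rank $|W|$. The entries of $\rho(P_\Lambda)$ are invariants of augmentation zero, so $\hat R/(\rho)$ surjects onto $K_0(X)_{(p)}$. Comparing ranks, the two are equal.

Thus one filtered module is both a finite sum of shifted copies of $(K_0(X)_{(p)},\gamma)$ and a finite sum of shifted copies of $(\cO,\Gamma)$. In both sums the smallest shift is $0$. This proves (i). On both sides $F$ is the saturation of the given filtration. So the hypothesis of (ii) passes to $K_0(X)_{(p)}$, Lemma~\ref{dem}(i) applies, and its conclusion passes back to $\cO$.
\end{proof}

\section{Exponents in the $E_8$ case}

The torsion of $\gr_\Gamma\cO$ is the image of the ideal
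$$
\fra=\ker\big(\ZZ_{(p)}[u_j:j\notin\Sigma]\to\gr_F\cO\big),\qquad u_j\mapsto\bar u_j .
$$

\begin{lem}\label{three}
For $p=3$ the torsion of $\gr_\Gamma\cO$ is killed by $3$.
\end{lem}

\begin{proof}
Here $u_2=-b/2$, $c=-d/2$ and $d=-b^2/20$. So $6u_2=u_4-u_2^2/10\in\Gamma^4$. In $\gr_F\cO=\ZZ_{(3)}[b,f]/(b^3,f^3)$ the forms $\bar u_j$ for $j=4,8,10,14,18,20,24$ are, up to units,
$$
3b,\quad3b^2,\quad3f,\quad3bf,\quad3b^2f,\quad3f^2,\quad3bf^2 .
$$
Thus $u_4u_{24}$ and $u_2u_{24}$ span $9F^{28}$ and $3F^{28}$. Proposition~\ref{model}(ii) gives $9F^i\subseteq\Gamma^i$ and $3F^i\subseteq\Gamma^{i-2}$.

Let $\psi\in\fra$ have weight $i>2$. Its nonlinear terms map into $9\gr_F\cO$, so its linear term is divisible by $3$. Only even weights occur, and $u_j\in3F^j+F^{j+2}$. Hence the value of $\psi$ in $\cO$ lies in
$$
(9F^i+3F^{i+2}+F^{i+4})\cap F^{i+2}=3F^{i+2}+F^{i+4}.
$$
Therefore $3\psi\in\Gamma^{i+2}$.
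\end{proof}

From now on $p=2$. The formulas for $u_2,u_3,u_5,u_8$ and the relations $u_4=u_6=u_{10}=0$ are equivalent to
\begin{equation}\label{basic}
\begin{gathered}
a=u_2,\quad b=u_3-2a,\quad c=3b,\quad 5d=a(u_3-a),\quad e=u_8-au_5,\\
6b=u_5-d,\qquad 3b^2=bu_5-f .
\end{gathered}
\end{equation}
By substitution we get
\begin{equation}\label{derived}
\begin{gathered}
bd=2f-bu_5,\qquad 20d=u_3^2-b^2,\qquad 12f=u_5^2-d^2,\\
u_{12}=au_9+be-b^3-10d^2,\qquad u_{14}=g+cu_9+de-6bf,
\end{gathered}
\end{equation}
and the values of three elements of $\fra$:
\begin{align*}
\psi_8&:=u_3u_5-2u_8=3f-u_9,\\
\psi_{12}&:=20u_3u_9-40u_{12}-u_3^4=20bf-20b^2d+40b^3-b^4,\\
\psi_{14}&:=u_5u_9-2u_{14}=bd^2+2u_5f-u_{15}.
\end{align*}

\begin{lem}\label{low}
The torsion of $\gr_\Gamma\cO$ is killed by $4$ in degrees $\le7$ and by $8$ in degrees $\le15$. The class of $\psi_8$ has order $8$. Moreover $16e\in\Gamma^9$.
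\end{lem}

\begin{proof}
In degrees $\le15$ the elements $u_2,\psi_8,\psi_{12},\psi_{14}$ generate $\fra_\QQ$. Their reductions $u_2$, $u_3u_5$, $u_3^4$, $u_5u_9$ modulo $2$ have only Koszul syzygies in these degrees. So they generate $\fra$ in degrees $\le15$.

The identities above give, in this order,
$$
a,b\in\Gamma^2,\quad d,2b\in\Gamma^4,\quad f\in\Gamma^8,\quad e,b^2,bd\in\Gamma^7,\quad 4d\in\Gamma^6,\quad 8b\in\Gamma^5 .
$$
In particular $4u_2=2u_3-2b\in\Gamma^3$ and $16f\in\Gamma^{10}$. Modulo $\Gamma^{10}$ we have
\begin{equation}\label{ten}
\begin{gathered}
10d^2=(du_3-bd)(u_3-a)\equiv-adu_3-abu_5,\\
be\equiv-abu_5,\qquad 3b^3=b^2u_5-bf\equiv0 .
\end{gathered}
\end{equation}
Hence $2d^2\in\Gamma^9$, and the formula for $u_{12}$ in \eqref{derived} gives $adu_3\in\Gamma^{10}$.

It follows that $24f=2u_5^2-2d^2\in\Gamma^9$. So $8\psi_8\in\Gamma^9$ and $16e=8u_9-24f+8bu_5\in\Gamma^9$. Each of the four terms of $8\psi_{12}$ lies in $\Gamma^{13}$; for the third, write $32b^3=8b\,(2b)^2$. Finally, modulo $\Gamma^{15}$,
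$$
8\psi_{14}\equiv8bd^2\equiv-\tfrac43d^3\equiv-\tfrac1{15}u_3^2d^2=-\tfrac1{75}\,adu_3\cdot u_3(u_3-a)\equiv0 .
$$

\smallbreak

Since $4\psi_8\equiv-d^2\equiv-a^4/25$ modulo $\Gamma^9$, it remains to show that $a^4\notin\Gamma^9$. Let $Q$ be the polynomial ring $\ZZ_{(2)}[u_2,u_3,u_5,u_8]$ modulo all terms of weight $\ge9$. Define $a,\dots,e\in Q$ by the first line of \eqref{basic}, and put $f=\psi_8/3$, $g=0$ and
$$
R_1=6b+d-u_5,\qquad R_2=3b^2+f-bu_5 .
$$
In $Q/(R_1,R_2)$ all of \eqref{basic} holds, and hence so does \eqref{derived}. The expressions \eqref{orbit} with $j\ge9$ vanish there: $u_9=3f-\psi_8=0$, the element $u_{12}$ vanishes by the computation \eqref{ten}, and the others vanish by weight. We obtain a homomorphism $\cO/\Gamma^9\to Q/(R_1,R_2)$.

The ideal $(R_1,R_2)$ is generated by $R_1$ and
\begin{align*}
R_3&=R_2+aR_1=3bu_3+ad-(a+b)u_5+f,\\
R_4&=2R_3-u_3R_1=2f-bu_5-bd,\\
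R_5&=6R_4+(d+u_5)R_1=12f+d^2-u_5^2 .
\end{align*}
Up to units, these four elements have the leading forms $4a$, $2au_3$, $2a^3$ and $100\psi_8+a^4$. The last is nonzero modulo $a$, so it enters no syzygy of weight $\le8$. The first three are $2a$ times the regular sequence $2,u_3,a^2$, so their syzygies are generated in weights $5$, $6$ and $9$. The definitions of $R_4$ and $R_5$ lift those of weights $5$ and $6$. By Buchberger's criterion the four forms generate all leading forms of $(R_1,R_2)$. Their ideal does not contain $a^4$, as one sees by reducing first modulo $a$ and then modulo $2$.
\end{proof}

For higher degrees we pass to the Rees rings $\tilde\cO=\bigoplus F^j\beta^{-j}$ and $\tilde\Gamma=\bigoplus\Gamma^j\beta^{-j}$. We regard $a,\dots,g$ and the $u_j$ as homogeneous elements of their weights. The ring $\tilde\cO$ is free over $\ZZ_{(2)}[\beta]$, and $\gr_\Gamma\cO=\tilde\Gamma/\beta\tilde\Gamma$. Let $\frn=(2,\beta)\tilde\cO$. Then $\tilde\cO/\frn=H$, and in $H$ we have $b=0$, $d=a^2$ and $f=c^2$.

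Dividing by $2^j$ and writing $\la$ for $\beta/2$ identifies $\frn^j/\frn^{j+1}$ with the polynomials of degree $\le j$ in $H[\la]$. Let $[\xi]_j$ be the class of $\xi\in\frn^j$. Put
$$
\hat c=c+\la a^2,\qquad \hat e=e+\la c^2,\qquad \hat g=g+\la a^2c^2,
$$
so that $\hat c^4=\hat e^2=\hat g^2=0$. From \eqref{orbit}, \eqref{basic} and \eqref{derived} we read off
\begin{equation}\label{symbols}
\begin{array}{c|cccccccc}
j&2&3&5&8&9&12&14&15\\ \hline
{}[u_j]_1&\la a&a&\hat c&a\hat c+\la e&\hat e&a\hat e+a^4&\hat c\hat e+\la\hat g&\hat g
\end{array}
\end{equation}
Expansions of this kind are obtained in \cite{Ya} from Milnor operations.

\begin{lem}\label{cond}
The ring $\tilde\Gamma$ contains $(64,\,32\beta,\,16\beta^3,\,4\beta^4)\,\tilde\cO$. In particular it contains $4\frn^5$.
\end{lem}

\begin{proof}
Let $\zeta=a^7c^3eg$, a generator of $F^{60}$. In $H[\la]$ it equals $a^7\hat c^3\hat e\hat g$. We have $[u_{14}u_{15}]_2=\hat c\hat e\hat g$ and $[u_8]_1\hat e=(a\hat c+\la^2\hat c^2+\la^4a^4)\hat e$. Therefore
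\begin{align*}
[u_3u_8^2u_{12}u_{14}u_{15}]_6&=\zeta,&[u_2u_8^2u_{12}u_{14}u_{15}]_6&=\la\zeta,\\
[u_2u_3^2u_8u_{12}u_{14}u_{15}]_7&=\la^3\zeta,&[u_3u_8^3u_{14}u_{15}]_6&=\la^4\zeta .
\end{align*}
These products have degrees $60$, $59$, $57$ and $56$, and $H$ vanishes in degrees $56$, $58$ and $59$. So the first two are unit multiples of $64\zeta$ and $32\beta\zeta$. The last two are unit multiples of $16\beta^3\zeta$ and $4\beta^4\zeta$ modulo $64\tilde\cO$. Apply Proposition~\ref{model}(ii) to each in turn.
\end{proof}

\begin{lem}\label{sixteen}
The torsion of $\gr_\Gamma\cO$ is killed by $16$.
\end{lem}

\begin{proof}
Let $\psi\in\fra$ be homogeneous. As $u_2$ is killed by $4$, we may assume that it does not occur in $\psi$. Call the largest $k$ with $2^k\mid\psi(2u)$ the order of $\psi$. Then $\psi'=2^{-k}\psi(2u)\bmod2$ is a polynomial of degree $\le k$ in $u_3,u_5,u_8,u_9,u_{12},u_{14},u_{15}$. It vanishes on the following elements of $H$:
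\begin{equation}\label{point}
a,\quad c,\quad ac,\quad e,\quad ae+a^4,\quad ce,\quad g .
\end{equation}
So $k\ge2$.

Suppose that $k=2$. Listing the products of pairs in \eqref{point} shows that $\psi'$ is one of
$$
u_3u_5+u_8,\quad u_5u_9+u_{14},\quad u_3u_{14}+u_8u_9,\quad
u_9^2,\quad u_9u_{14},\quad u_{14}^2,\quad u_{12}^2,\quad u_{15}^2 .
$$
We exclude the last five. In $\gr_F\cO$ we have $e^2=10d^3-2ag$, $3f^2=2cg$, $5d^4=2eg$ and $g^2=f^3+d^5$. So the values of these five monomials, divided by $8$ and reduced to $H$, are
$$
c^j(a^6+ag)\ \ (j=0,1,2),\qquad a^3g+a^5e+eg,\qquad c^3g+a^2eg .
$$
Since $\psi\in\fra$, the relevant one would be a sum of products of at most three elements of \eqref{point}. But $a^3g$ and $c^3g$ occur in no such product. The monomials $a^6c^j$ and $a^3c^je$ occur only together, in $(ae+a^4)\,a^{2-j}(ac)^j$. This is a contradiction.

The first three possibilities come from $\psi_8$, $\psi_{14}$ and
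$$
u_3u_{14}-u_8u_9=\tfrac12(u_9\psi_8-u_3\psi_{14}).
$$
These are killed by $16$, by Lemma~\ref{low}. Subtracting them, we may assume that $k\ge3$.

\smallbreak

Let $\xi\in\tilde\Gamma$ be the value of $\psi$. It lies in $\frn^k\cap\beta\tilde\cO=\beta\frn^{k-1}$, and we must show that $16\xi/\beta\in\tilde\Gamma$. For $k\ge4$ this follows from Lemma~\ref{cond}. So let $k=3$.

Let $V\subset H[\la]$ be the $\FF_2$-span of $1$, $\la$ and the $[u_j]_1$. Every element of $V^j$ is the class of an element of $\tilde\Gamma\cap\frn^j$. Note that $a,\la a,\hat g\in V$ and $\la e\in V^2$. The polynomial $\psi'$ still vanishes when $c,e,g$ are replaced by $\hat c,\hat e,\hat g$ in \eqref{point}. By \eqref{symbols}, the resulting point differs from $([u_j]_1)$ only by $\la e$ in $u_8$ and by $\la\hat g$ in $u_{14}$. Both differences have square zero, so Taylor expansion gives
$$
[\xi]_3=\psi'([u_j]_1)\in\la e\,V^2+\la\hat g\,V^2+\la e\cdot\la\hat g\,V\subseteq\la\,(eV^2+V^4).
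$$
Hence $4\xi/\beta\in4e\tilde\Gamma+\tilde\Gamma+\frn^5$. Multiply by $4$ and use $16e\in\tilde\Gamma$ and $4\frn^5\subset\tilde\Gamma$.
\end{proof}

\begin{thm}\label{e8}
For $E_8$ we have $\theta_i=60$ if $2\le i\le7$, $\theta_i=120$ if $8\le i\le15$, and $\theta_i\mid240$ for all $i$.
\end{thm}

\begin{proof}
The part of $\theta_i$ prime to $6$ divides $5$, since $\theta_i\mid2880$. The upper bounds at $2$ and $3$ follow from Proposition~\ref{model}(i) and Lemmas~\ref{three}, \ref{low} and~\ref{sixteen}.

The diagram contains $A_7$ and $\tau_2=60$. So Lemma~\ref{dem}(ii) gives $60\mid\tau_i$ for $2\le i\le15$. By Proposition~\ref{model}(i) and Lemma~\ref{low} there is $q\in A^8$ of order $8$. The element $4q$ is killed by all $\partial_\alpha$, since $A^7$ has no element of order $8$. Lemma~\ref{dem}(ii) now gives $8\mid\theta_i$ for $8\le i\le15$.
\end{proof}

\section{Torsion in the $\gamma$-filtration and in Chow groups}

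\begin{thm}\label{main}
Let $\Phi$ be an irreducible crystallographic root system with Dynkin index $N$. Then for every $i\ge2$,
$$
\tau_i^\circ\ \mid\ \tau_i\ \mid\ \theta_i\ \mid\ \lcm\big(N,2^{\lfloor\log_2i\rfloor}\big).
$$
For each $i$ all four numbers are equal in the types $B_\ell$ and $D_{\ell+1}$ with $\ell\ge2i-1$. The Dynkin index kills the torsion of $\gamma^i(X)/\gamma^{i+1}(X)$ for all $i$ if and only if $\Phi$ is none of $B_n$ $(n\ge6)$, $D_n$ $(n\ge7)$ and $E_8$.
\end{thm}

\begin{proof}
Outside these three cases $t(G)=N$, and Lemma~\ref{dem}(i) applies. The rest is contained in Theorems~\ref{spin} and~\ref{e8}.
\end{proof}

Let ${}_\xi X$ be the twist of $X$ by a cocycle $\xi\in Z^1(k,G)$, where $k$ is the base field. Panin's theorem \cite{Pa} identifies $K_0({}_\xi X)$ with $K_0(X)$, compatibly with the $\gamma$-filtrations (see \cite[\S6]{BNZ}). So all our results on $\theta_i$ hold for ${}_\xi X$. For the torsion of $\CH^i({}_\xi X)$ in the types $B$ and $D$, the erratum to \cite{BZZ} gives the annihilator $(i-1)!\prod_{j=2}^i(j-1)!\,2^{j+1}$. Its logarithm grows at least quadratically in $i$. The following bound has linear logarithm.

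\begin{cor}
Let $\Phi$ have type $B_\ell$ or $D_{\ell+1}$ with $\ell\ge3$. Let $i\ge2$ and $r=\lfloor\log_2i\rfloor$. For every $\xi$, the torsion of $\CH^i({}_\xi X)$ is killed by $2^{2i+r-2}$.
\end{cor}

\begin{proof}
We use the notation of Section 3. Let $\mu\in M^1$ represent an element of $F^{i+1}$. For $j\le i$ its component $\mu_j$ lies in $2^{1-j}\cD\cap y\cD_\QQ$, so $\mu_j/y\in2^{-j-r}\cD$ by Lemma~\ref{divide}. The series $y/\eta=\sum\mathsf B_jy^{[j]}$ has its degree $j$ component in $2^{-j}\cD$. By Lemma~\ref{chern}(ii),
$$
2^{i+r}\,\frac y\eta\,\sum_{j\le i}\frac{\mu_j}y\in M+\hat\cD^{\ge i}.
$$
Hence $2^{i+r}\mu\in\eta M+M^{i+1}$, that is, $2^{i+r}F^{i+1}\subseteq\gamma^{i+1}$.

The topological filtration of $K_0({}_\xi X)$ lies between $\gamma$ and $F$. So $2^{i+r}$ kills the torsion of its $i$th quotient. The group $\CH^i({}_\xi X)$ maps onto this quotient with kernel killed by $(i-1)!$ \cite[Ex.~15.3.6]{Fu}. Its torsion is $2$-primary, because $\xi$ splits over an extension of $2$-power degree. Finally $\nu((i-1)!)\le i-2$.
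\end{proof}

\begin{thebibliography}{BNZ}

\bibitem[Ba12]{Ba12} S.~Baek, \emph{On the exponent of spinor groups}, arXiv:1202.5819.

\bibitem[Ba26]{Ba26} S.~Baek, \emph{Integral Weyl invariants in Chow characteristic images of spin and special Clifford groups}, arXiv:2607.18188.

\bibitem[BNZ]{BNZ} S.~Baek, E.~Neher, K.~Zainoulline, \emph{Basic polynomial invariants, fundamental representations and the Chern class map}, arXiv:1106.4332 (the version cited here); Doc. Math. 17 (2012), 135--150.

\bibitem[BZZ]{BZZ} S.~Baek, K.~Zainoulline, C.~Zhong, \emph{On the torsion of Chow groups of twisted Spin-flags}, Math. Res. Lett. 20 (2013); \emph{Erratum}, arXiv:1204.4663.

\bibitem[BW]{BW} D.~Benson, J.~Wood, \emph{Integral invariants and cohomology of $B\mathrm{Spin}(n)$}, Topology 34 (1995), 13--28.

\bibitem[De]{De74} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 53--88.

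\bibitem[DPT]{Sem} M.~Demazure, H.~Pinkham, B.~Teissier (eds.), \emph{S\'eminaire sur les singularit\'es des surfaces}, Lecture Notes in Math. 777, Springer, 1980 (the lectures of Demazure and of Pinkham).

\bibitem[Dy]{Dy} E.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Ka]{Ka} N.~Karpenko, \emph{On classifying spaces of spin groups}, Results Math. 77 (2022).

\bibitem[KM]{KM} N.~Karpenko, A.~Merkurjev, \emph{Indexes of generic Grassmannians for spin groups}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem[KS]{KS} A.~Kumar, T.~Shioda, \emph{Multiplicative excellent families of elliptic surfaces of type $E_7$ or $E_8$}, Algebra Number Theory 7 (2013).

\bibitem[La]{La} M.~Lazard, \emph{Commutative formal groups}, Lecture Notes in Math. 443, Springer, 1975.

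\bibitem[MZZ]{MZZ} J.~Malag\'on-L\'opez, K.~Zainoulline, C.~Zhong, \emph{Invariants, exponents and formal group laws}, arXiv:1207.1880.

\bibitem[Pa]{Pa} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory 8 (1994), 541--585.

\bibitem[SB]{SB} N.~Shepherd-Barron, \emph{Weyl group covers for Brieskorn's resolutions in all characteristics and the integral cohomology of $G/P$}, arXiv:1711.10439.

\bibitem[To1]{To1} B.~Totaro, \emph{The torsion index of the spin groups}, Duke Math. J. 129 (2005), 249--290.

\bibitem[To2]{To2} B.~Totaro, \emph{The torsion index of $E_8$ and other groups}, Duke Math. J. 129 (2005), 219--248.

\bibitem[Wi]{Wi} R.~Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs. $k$-subsets}, European J. Combin. 11 (1990), 609--615.

\bibitem[Ya]{Ya} N.~Yagita, \emph{The gamma filtrations of $K$-theory of complete flag varieties}, arXiv:1711.04706; \emph{The gamma filtrations for the spin groups}, arXiv:1811.08288.

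\bibitem[Zh]{Zh} C.~Zhong, \emph{On the $\gamma$-filtration of oriented cohomology of complete spin-flags}, arXiv:1209.1762.

\end{thebibliography}

\end{document}
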